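\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\title{The knot Floer complex of $3$-braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the full knot Floer complex over $\F_2[U,V]$ of every $3$-braid knot. It is the direct sum of one explicit indecomposable complex and of squares that are counted by an Alexander polynomial. As an application, we obtain the function $\Upsilon_K(t)$ for all $t$ and all $3$-braid knots $K$, extending Tru\"ol's formula for $\Upsilon_K(1)$. We also show that each $3$-braid knot is $\nu^+$-equivalent to an integer linear combination of $T_{2,3}$ and $T_{3,4}$, and we compute its knot Floer homology. The proof combines cobordisms to twisted torus knots, a full twist inequality for local equivalence classes, and the unoriented skein exact triangle.
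\end{abstract}

\maketitle

\section{Introduction}

All knots and links in this article are smooth, oriented and contained in $S^3$. To a knot $K$, Ozsv\'ath and Szab\'o \cite{OS04} and Rasmussen \cite{Ras03} associated its \emph{knot Floer complex}. We use the version $\CFK(K)$ over the ring $R=\F[U,V]$, where $\F=\Z/2$. It is well defined up to bigraded homotopy equivalence and carries the same information as $\mathit{CFK}^\infty(K)$. Among the invariants extracted from it are the knot Floer homology $\HFK(K)$, the concordance invariant $\tau(K)$ \cite{OS03b}, and the piecewise linear function $\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS17}. We write $\upsilon(K)=\Upsilon_K(1)$, and we write $P_K(t)$ for the symmetrized Alexander polynomial.

Let $B_3=\langle a,b\mid aba=bab\rangle$ and $\Delta=aba$. A \emph{$3$-braid knot} is a knot of the form $\widehat\gamma$, the closure of some $\gamma\in B_3$. By Murasugi's classification \cite[Proposition 2.1]{Mur74}, such a knot is a torus knot $\pm T_{3,q}$ or the closure of a braid
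\begin{equation}\label{eq:normal}
\Delta^{2\ell}\alpha,\qquad \alpha=a^{-p_1}b^{q_1}\cdots a^{-p_r}b^{q_r},\qquad \ell\in\Z,\quad r,p_i,q_i\geq 1 .
\end{equation}
Throughout, $e=\sum_i(q_i-p_i)$ is the writhe of $\alpha$. It is even when the closure is a knot. Tru\"ol \cite[Theorem 1.1]{Tru23} proved that a knot $K$ given by \eqref{eq:normal} satisfies
\begin{equation}\label{eq:truol}
\upsilon(K)=-\frac e2-2\ell .
\end{equation}

Our main result determines the whole complex from which this number is derived. Two kinds of summands occur. The complex $L_{m,n}$, for $m\geq0$ and $n\in\Z$, has $4m+2|n|+1$ generators and is written out in Definition~\ref{def:L}. For $n\geq 0$ it is a staircase, while for $n<0<m$ it has diagonal arrows. The \emph{square} $Q_{s,h}$ is the usual acyclic complex on four generators, centered in Alexander grading $s$ and lying in $\delta$-grading $h$; see Section~\ref{sec:complex}.

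\begin{theorem}\label{thm:main}
Let $K$ be a knot that is the closure of a braid $\Delta^{2\ell}\alpha$ as in \eqref{eq:normal} with $\ell\geq1$. Put $m=\ell-1$ and $n=\frac e2+2$. Then
\[
\CFK(K)\simeq L_{m,n}\oplus\bigoplus_{s\in\Z}\left(Q_{s,\,2m+n}\right)^{\oplus\beta_s}.
\]
The multiplicities $\beta_s$ do not depend on $\ell$. If $K_1$ is the closure of $\Delta^2\alpha$, they are given by
\begin{equation}\label{eq:beta}
P_{K_1}(t)-P_{T_{2,2|n|+1}}(t)=(2-t-t^{-1})\sum_{s\in\Z}(-1)^{n+s}\beta_s\,t^s .
\end{equation}
\end{theorem}

This settles all $3$-braid knots. For $\ell\leq-1$, the reversed mirror image $-K$ has the form \eqref{eq:normal} with $(\ell,e)$ replaced by $(-\ell,-e)$, and $\CFK(K)$ is dual to $\CFK(-K)$. For $\ell=0$ the knot is alternating, so its complex is known \cite{OS03a,Pet13}. The complexes of the torus knots $T_{3,3m+1}$ and $T_{3,3m+2}$ are $L_{m,0}$ and $L_{m,1}$.

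The first consequence extends \eqref{eq:truol} to all $t$. Since $\Upsilon_K(2-t)=\Upsilon_K(t)$, it is enough to consider $t\in[0,1]$.

\begin{cor}\label{cor:upsilon}
Let $K$ be a knot given by \eqref{eq:normal}, and let $\varepsilon=\sgn(\ell)\in\{-1,0,1\}$. Then
\[
\Upsilon_K(t)=\begin{cases}
-\left(\frac e2+3\ell-\varepsilon\right)t & \text{for } 0\leq t\leq\frac23,\\[3pt]
-\left(\frac e2+2\varepsilon\right)t-2(\ell-\varepsilon) & \text{for } \frac23\leq t\leq1 .
\end{cases}
\]
\end{cor}

Let $[K]$ denote the local equivalence class of $\CFK(K)$, also called the $\nu^+$-equivalence class or stable equivalence class of $K$. These classes lie in a partially ordered abelian group (see Section~\ref{sec:complex}). The class $[K]$ determines $\tau$, $\Upsilon$, $\nu^+$ and the $d$-invariants of the surgeries on $K$; see \cite{Hom17}.

\begin{cor}\label{cor:class}
Every $3$-braid knot $K$ satisfies
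\[
[K]=\big(\tau(K)+\upsilon(K)\big)\,[T_{3,4}]-\big(2\tau(K)+3\upsilon(K)\big)\,[T_{2,3}].
\]
The classes of $3$-braid knots are exactly the elements of the subgroup $\Z[T_{3,4}]\oplus\Z[T_{2,3}]\cong\Z^2$.
\end{cor}

\begin{cor}\label{cor:hfk}
The complex $\CFK(K)$ of a $3$-braid knot $K$ is determined by $\tau(K)$, $\upsilon(K)$ and $P_K$, and the thickness of $\HFK(K)$ is $|\tau(K)+\upsilon(K)|$. If $K$ is given by \eqref{eq:normal}, then the thickness is $\max\{|\ell|-1,0\}$ and
\[
\dim\HFK(K)=\det(K)+8\left\lfloor |\ell|/2\right\rfloor .
\]
\end{cor}

Several parts of this picture were known. Besides $\upsilon$, the invariant $\tau$ had been computed for all $3$-braid knots \cite[Section 6]{DL11}. The function $\Upsilon_K$ was known up to a bounded error through its homogenization \cite{FK17,FH19}, and Tru\"ol \cite{Tru23} gave one-sided bounds for every $t$. Ni \cite{Ni09} computed $\HFK$ of closed $3$-braids in the top Alexander grading, and Chen \cite{Che25} computed it in the next one. The full complex was available for quasi-alternating $3$-braid knots, which include the case $|\ell|\leq1$ \cite{Bal08,MO08}, and for the L-space knots among $3$-braid knots, which were classified in \cite{Vaf15,LV19}. Theorem~\ref{thm:main} is thus of interest for $\ell\geq2$.

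\medskip
\noindent\textbf{Proof strategy for Theorem~\ref{thm:main}.}
We first find $[K]$ by bounding it from both sides. The lower bound comes from a cobordism to a twisted torus knot. The upper bound comes from the following inequality, which holds for all knots.

\begin{theorem}\label{thm:twist}
Suppose that the knot $K'$ is obtained from the knot $K$ by inserting a positive full twist into $N\geq2$ parallel, coherently oriented strands. Then
\[
[K']\leq[K]+[T_{N,N+1}].
\]
\end{theorem}

Knowing $[K]$, we can split off $L_{m,n}$ from $\CFK(K)$. The unoriented skein exact triangle then bounds the dimension of $\HFK(K)$ in every $\delta$-grading but one, and $L_{m,n}$ already attains these bounds. So the complementary summand lies in a single $\delta$-grading, which forces it to be a sum of squares. Formula \eqref{eq:truol} is not used, and we obtain a new proof of it.

\begin{rem}
Comparing $3$-braid knots with simpler knots by saddle moves is the method of Feller and Krcatovich \cite{FK17} and of Tru\"ol \cite{Tru23}. Our skein induction follows Lowrance's computation of the Khovanov width of closed $3$-braids \cite{Low11}. The inequality for $\Upsilon$ implied by Theorem~\ref{thm:twist} is due to Zemke \cite[Theorem 1.1]{Zem19b}, and a full twist inequality for $\nu^+$ is due to Sato \cite{Sat18}. The cobordism maps in our proof of Theorem~\ref{thm:twist} were studied by Alishahi, Gorsky and Liu \cite{AGL23}. For torus knots, Ballinger and Dunkerley \cite{BD26} recently recovered $\Upsilon$ by matching a twisting bound with a bound coming from foams.
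\end{rem}

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:model} is algebraic and deals with the complexes $L_{m,n}$. Theorems~\ref{thm:twist} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and the corollaries in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Knots and braids}

We write $\sim$ for conjugacy in $B_3$. The full twist $\Delta^2=(ab)^3=(ba)^3$ is central, and conjugation by $\Delta$ exchanges $a$ and $b$. Our signature convention is $\sigma(T_{2,3})=-2$. By Erle \cite[Theorem 2.6]{Erl99}, a knot $K$ given by \eqref{eq:normal} has
\begin{equation}\label{eq:erle}
\sigma(K)=-e-4\ell .
\end{equation}

Let $\psi$ be the reduced Burau representation of $B_3$, for which $\det\psi(a)=\det\psi(b)=-t$ and $\psi(\Delta^2)=t^3\id$. Burau's formula \cite[Theorem 3.11]{Bir74} says that if $\gamma\in B_3$ has writhe $2w$ and closes to a knot, then
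\begin{equation}\label{eq:burau}
(t+1+t^{-1})\,P_{\widehat\gamma}(t)=t^{w}+t^{-w}-t^{-w}\tr\psi(\gamma).
\end{equation}
At $t=-1$, the representation $\psi$ is conjugate to the representation $\rho$ with
\[
\rho(a^{-1})=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \rho(b)=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \rho(\Delta^2)=-\id ,
\]
and $\det(\widehat\gamma)=|2-\tr\rho(\gamma)|$ for every $\gamma\in B_3$.

Call a word \emph{mixed} if it is a word in the letters $a^{-1}$ and $b$ in which both letters occur. If $\alpha$ is mixed, then all entries of $\rho(\alpha)$ are positive and its trace is at least $3$. Hence
\begin{equation}\label{eq:det}
\det\big(\widehat{\Delta^{2\ell}\alpha}\big)=\tr\rho(\alpha)-2(-1)^\ell>0 .
\end{equation}

\subsection{The knot Floer complex and local equivalence}\label{sec:complex}

By a \emph{complex} we mean a finitely generated free chain complex over $R$ with a bigrading $(\gr_w,\gr_z)$ in which $U$, $V$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. We mostly use the equivalent pair of gradings
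\[
A=\tfrac12(\gr_w-\gr_z),\qquad \delta=A-\gr_w .
\]
Each of $U$, $V$, $\partial$ raises $\delta$ by one, and they change $A$ by $-1$, $1$, $0$, respectively. We put $\chi(C)=\sum_\xi(-1)^{\gr_w(\xi)}t^{A(\xi)}$, where $\xi$ runs over a homogeneous basis of $C$.

A complex $C$ is \emph{reduced} if $\partial C\subset(U,V)C$. We always choose a reduced representative of $\CFK(K)$. Then $\CFK(K)/(U,V)=\HFK(K)$ and $\chi(\CFK(K))=P_K$. Setting $(U,V)=(1,0)$ or $(U,V)=(0,1)$ in $\CFK(K)$ gives a complex with one-dimensional homology. The \emph{thickness} of $\HFK(K)$ is the difference between the largest and the smallest $\delta$-grading in its support.

Let $R^\infty=\F[U^{\pm1},V^{\pm1}]$. We call $C$ \emph{knot-like} if $H_*(C\otimes R^\infty)\cong R^\infty$ as bigraded modules. This holds for $\CFK(K)$. A \emph{local map} between knot-like complexes is a bigrading-preserving chain map that becomes a quasi-isomorphism over $R^\infty$. Two knot-like complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes $[C]$ form an abelian group under tensor product, with inverses given by duals, and $K\mapsto[K]=[\CFK(K)]$ is a homomorphism on the concordance group; see \cite{Hom17,Zem19c,Sat19}. We order this group by declaring
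\[
[C]\leq[C']\quad\text{if there is a local map } C'\to C .
\]
This is a translation invariant partial order, and $[T_{2,3}]\geq0$. For knots, $[K]\leq[J]$ is equivalent to $\nu^+(K\#-J)=0$, so this is the order of \cite{Sat18}. Both $\tau$ and $\Upsilon$ are additive and depend only on $[K]$. We recall from \cite{OSS17} that
\begin{equation}\label{eq:torusups}
\Upsilon_{T_{2,3}}(t)=-t,\qquad \Upsilon_{T_{3,4}}(t)=\max\{-3t,-2\}\qquad\text{for }0\leq t\leq1,
\end{equation}
and that the slope of $\Upsilon_K$ at $0$ is $-\tau(K)$.

The \emph{staircase} with steps $(\lambda_1,\mu_1),\dots,(\lambda_g,\mu_g)$ has basis $\xi_0,\dots,\xi_g,\eta_1,\dots,\eta_g$, with
\[
\partial\xi_i=0,\qquad\partial\eta_i=U^{\lambda_i}\xi_{i-1}+V^{\mu_i}\xi_i,\qquad \gr_w(\xi_0)=\gr_z(\xi_g)=0 .
\]
We call the $\xi_i$ \emph{even} and the $\eta_i$ \emph{odd}. The \emph{augmentation}, which sends $\xi_i$ to the monomial $U^{\lambda_1+\dots+\lambda_i}V^{\mu_{i+1}+\dots+\mu_g}$, makes the staircase a free resolution of the ideal generated by these monomials. If $K$ is an L-space knot, then $\CFK(K)$ is the unique staircase with Euler characteristic $P_K$ \cite{OS05}. For $T_{N,N+1}$, the steps are $(i,N-i)$ for $1\leq i\leq N-1$.

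The \emph{square} $Q_{s,h}$ has a basis $\xi_1,\dots,\xi_4$ in $\delta$-grading $h$ and Alexander gradings $s$, $s+1$, $s-1$, $s$, with
\[
\partial\xi_1=U\xi_2+V\xi_3,\qquad\partial\xi_2=V\xi_4,\qquad\partial\xi_3=U\xi_4,\qquad\partial\xi_4=0 .
\]
It is acyclic over $R^\infty$, and $\chi(Q_{s,h})=(-1)^{s+h}t^s(2-t-t^{-1})$.

\begin{prop}[{\cite[Lemma 7]{Pet13}}]\label{prop:thin}
Suppose that $\HFK(K)$ is supported in the single $\delta$-grading $n$. Then $\CFK(K)$ is a direct sum of squares $Q_{s,n}$ and of the complex of $T_{2,2n+1}$ if $n\geq0$, or of $-T_{2,2|n|+1}$ if $n<0$. In particular, $[K]=n[T_{2,3}]$.
\end{prop}

\subsection{The unoriented skein exact triangle}

For a link $\Lambda$ with $|\Lambda|$ components, define
\[
r_h(\Lambda)=2^{1-|\Lambda|}\,\dim\HFK(\Lambda)_{\delta=h-\sigma(\Lambda)/2},
\]
where the gradings are those of \cite{MO08}.

\begin{prop}[Manolescu--Ozsv\'ath \cite{MO08}]\label{prop:skein}
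\leavevmode
\begin{enumerate}
\item If $\Lambda$ is a non-split alternating link, then $r_h(\Lambda)=0$ for $h\neq0$.
\item Let $\Lambda_0$ and $\Lambda_1$ be the two resolutions of $\Lambda$ at a crossing. If $\det\Lambda_0>0$, $\det\Lambda_1>0$ and $\det\Lambda=\det\Lambda_0+\det\Lambda_1$, then $r_h(\Lambda)\leq r_h(\Lambda_0)+r_h(\Lambda_1)$ for all $h$.
\end{enumerate}
\end{prop}

Part (1) is a case of \cite[Theorem 2]{MO08}. Part (2) expresses the exactness of Manolescu's triangle at the term of $\Lambda$. In that triangle, each of the three groups is tensored with as many two-dimensional spaces of $\delta$-grading zero as are needed to balance the numbers of components. It is shown in \cite[Section 3]{MO08} that, under the hypothesis on determinants, the maps into and out of the term of $\Lambda$ preserve $\delta+\sigma/2$.

\section{The model complexes}\label{sec:model}

\begin{defn}\label{def:L}
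Let $m\geq0$, $n\in\Z$ and $k=|n|$. The complex $L_{m,n}$ has the basis
\[
c_0,\dots,c_k,\qquad d_1,\dots,d_k,\qquad x_i,\ y_i,\ x_i',\ y_i'\quad(1\leq i\leq m).
\]
We put $c_j=0$ and $d_j=0$ for all other $j$. We also put $c_j'=c_{k-j}$, $d_j'=d_{k+1-j}$, $x_0=c_0$ and $x_0'=c_0'$. The gradings are
\[
\begin{array}{c|cccccc}
 & c_j & d_j & x_i & y_i & x_i' & y_i'\\ \hline
A & n-2j\sgn(n) & n-(2j-1)\sgn(n) & n+3i & n+3i-1 & -n-3i & -n-3i+1\\
\delta-(2m+n) & 0&0&i&i&i&i
\end{array}
\]
If $n\geq0$, the differential is
\[
\partial d_j=Uc_{j-1}+Vc_j,\qquad \partial y_i=Ux_i+V^2x_{i-1},\qquad \partial y_i'=Vx_i'+U^2x_{i-1}'
\]
for $1\leq j\leq k$ and $1\leq i\leq m$, and it vanishes on the other basis elements. If $n<0$, it is
\begin{align*}
\partial c_j&=Vd_j+Ud_{j+1}, & \partial d_j&=0,\\
\partial x_i&=UV^id_{i+1}, & \partial y_i&=Ux_i+V^2x_{i-1}+UV^ic_i,\\
\partial x_i'&=VU^id_{i+1}', & \partial y_i'&=Vx_i'+U^2x_{i-1}'+VU^ic_i' .
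\end{align*}
\end{defn}

The definition is symmetric under exchanging $U$ with $V$ and primed with unprimed symbols. For $n<0$, the formula for $\partial c_j$ is valid for all $j\geq0$, and the one for $\partial x_i$ is also valid for $i=0$. Thus
\[
\partial^2y_i=U^2V^id_{i+1}+UV^{i+1}d_i+UV^i(Vd_i+Ud_{i+1})=0,
\]
and $L_{m,n}$ is a reduced complex. For $n\geq0$, it is the staircase with $m$ steps $(1,2)$, followed by $n$ steps $(1,1)$ and $m$ steps $(2,1)$. In particular, $L_{1,0}=\CFK(T_{3,4})$ and $L_{0,1}=\CFK(T_{2,3})$.

\begin{prop}\label{prop:classL}
The complex $L_{m,n}$ is knot-like, and $[L_{m,n}]=m[T_{3,4}]+n[T_{2,3}]$.
\end{prop}

\begin{proof}
\emph{The case $n\geq0$.} This is a standard kind of computation with staircases; compare \cite{BL14}. Let $C=L_{1,0}^{\otimes m}\otimes L_{0,1}^{\otimes n}$. The staircase $L_{m,n}$ resolves the ideal $I_{m,n}$ spanned by the monomials $U^\lambda V^\mu\in R$ with
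\[
\lambda+\mu\geq2m+n,\qquad 2\lambda+\mu\geq3m+n,\qquad\lambda+2\mu\geq3m+n .
\]
These conditions are additive, so $I_{1,0}^{\,m}I_{0,1}^{\,n}\subset I_{m,n}$. The product of the augmentations is therefore a chain map $C\to I_{m,n}$. Since $C$ is free, it lifts to the resolution, and the lift is a local map $C\to L_{m,n}$.

For the other direction, start at the tensor product of the first even generators of all factors. Move through the tensor products of even generators by advancing one factor at a time. First take the step $(1,2)$ in each copy of $L_{1,0}$, then the step $(1,1)$ in each copy of $L_{0,1}$, and finally the step $(2,1)$ in each copy of $L_{1,0}$. A move by a step $(\lambda,\mu)$ from $\xi$ to $\xi'$ corresponds to an elementary tensor with exactly one odd factor, whose boundary is $U^\lambda\xi+V^\mu\xi'$. All these tensors span a subcomplex isomorphic to $L_{m,n}$, and its inclusion is a local map.

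\emph{The case $n=-k<0$.} The complex $D=L_{0,-k}$ is dual to $L_{0,k}$. By the first case, it suffices to show that $L_{m,-k}$ is locally equivalent to $L_{m,0}\otimes D$. Denote the basis of $L_{m,0}$ by capital letters, so that $X_0=X_0'$ and $\partial Y_i=UX_i+V^2X_{i-1}$. We omit tensor signs. We define bigrading-preserving maps
\[
f\colon L_{m,-k}\to L_{m,0}\otimes D,\qquad g\colon L_{m,0}\otimes D\to L_{m,-k}.
\]
We give the formulas and the verifications only for unprimed symbols. The others follow by the symmetry, and the two sets of formulas agree where they overlap.

Let $f(c_j)=X_0c_j$, $f(d_j)=X_0d_j$, and
\[
f(x_i)=\sum_{j=0}^{i}V^jX_{i-j}c_j+\sum_{j=0}^{i-1}V^jY_{i-j}d_{j+1},\qquad f(y_i)=\sum_{j=0}^{i-1}V^jY_{i-j}c_j .
\]
The map $\theta=\partial f+f\partial$ vanishes on the $c_j$ and $d_j$. Since $d_0=0$, we have
\begin{align*}
\partial f(y_i)&=U\sum_{j=0}^{i-1}V^j\big(X_{i-j}c_j+Y_{i-j}d_{j+1}\big)+\sum_{j=0}^{i-1}V^{j+2}X_{i-1-j}c_j+\sum_{j=1}^{i-1}V^{j+1}Y_{i-j}d_j\\
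&=Uf(x_i)+UV^if(c_i)+V^2f(x_{i-1}),
\end{align*}
so $\theta(y_i)=0$. As $\theta$ commutes with $\partial$, it follows that $0=\theta(\partial y_i)=U\theta(x_i)+V^2\theta(x_{i-1})$. By induction, $\theta(x_i)=0$ for all $i$. Hence $f$ is a chain map.

Define $g$ by
\begin{align*}
g(X_ic_0)&=x_i, & g(X_ic_j)&=V^ic_{i+j}, & g(X_id_j)&=V^id_{i+j} && (i\geq0,\ j\geq1),\\
g(Y_ic_0)&=y_i, & g(Y_ic_j)&=0, & g(Y_id_j)&=V^ic_{i+j-1} && (i\geq1,\ j\geq1).
\end{align*}
For $j>k$, both sides of each formula vanish. For $j\geq1$, we have $g\partial(X_id_j)=0=\partial g(X_id_j)$ and
\begin{align*}
g\partial(X_ic_0)&=UV^id_{i+1}=\partial x_i,\\
g\partial(Y_ic_0)&=Ux_i+V^2x_{i-1}+UV^ic_i=\partial y_i,\\
g\partial(X_ic_j)&=V^{i+1}d_{i+j}+UV^id_{i+j+1}=\partial(V^ic_{i+j}),\\
g\partial(Y_id_j)&=UV^id_{i+j}+V^{i+1}d_{i+j-1}=\partial(V^ic_{i+j-1}),\\
g\partial(Y_ic_j)&=UV^ic_{i+j}+V^{i+1}c_{i+j-1}+V^{i+1}c_{i+j-1}+UV^ic_{i+j}=0 .
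\end{align*}
So $g$ is a chain map.

Both complexes contain a shifted copy of $D$, namely the span of the $c_j,d_j$ and the subcomplex $X_0\otimes D$. The maps $f$ and $g$ identify these copies. Both quotients are acyclic over $R^\infty$, because $y_i$ cancels $x_i$ and $Y_i$ cancels $X_i$, and likewise for the primed generators. Thus $f$ and $g$ are quasi-isomorphisms over $R^\infty$.
\end{proof}

The next statement is an analogue over $R$ of the splitting of standard complexes over $R/(UV)$ in \cite[Corollary 6.2]{DHST21}.

\begin{prop}\label{prop:split}
The complex $L_{m,n}$ is indecomposable. If $C$ is a knot-like complex with $[C]=[L_{m,n}]$, then $C\cong L_{m,n}\oplus B$ for some complex $B$.
\end{prop}

\begin{proof}
Write $L=L_{m,n}$, and let $\pi$ be a bigrading-preserving idempotent chain map $L\to L$. We claim that $\pi\in\{0,\id\}$. For a basis element $\xi$, let $\lambda(\xi)\in\F$ be the coefficient of $\xi$ in $\pi(\xi)$. Modulo $UV$, the arrows of the differential form the path
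\[
x_m,\ y_m,\ x_{m-1},\ \dots,\ y_1,\ c_0,\ d_1,\ c_1,\ \dots,\ d_k,\ c_k,\ y_1',\ x_1',\ \dots,\ y_m',\ x_m',
\]
and they are labeled alternately by powers of $U$ and of $V$. Consider an arrow from $\xi$ to $\eta$ labeled $U^h$. Modulo $V$, we have $\partial\xi=U^h\eta$, and $\eta$ occurs in the boundary of no other basis element. Comparing the coefficients of $\eta$ in $\partial\pi(\xi)=\pi(\partial\xi)$ modulo $V$ gives $\lambda(\xi)=\lambda(\eta)$. The same holds for arrows labeled $V^h$. So $\lambda$ is constant.

By Definition~\ref{def:L}, at most two basis elements share a bigrading. The map $\bar\pi$ induced on $L/(U,V)L$ is therefore block diagonal, with idempotent blocks of size at most two and all diagonal entries equal to $\lambda$. A block of size two has trace $0\in\F$, hence even rank, so it is zero or the identity. Thus $\bar\pi=\lambda\id$. By the graded Nakayama lemma, applied to the image of the idempotent $\pi+\lambda\id$, we get $\pi=\lambda\id$. This proves the claim and the first assertion.

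Now choose local maps $f\colon L\to C$ and $g\colon C\to L$. There are only finitely many bigrading-preserving endomorphisms of $L$, so some positive power of $gf$ is idempotent. This power is local and hence nonzero, so it is the identity. Therefore $gf$ is invertible and $C=f(L)\oplus\ker g$. The module $\ker g$ is graded and projective, so it is free.
\end{proof}

To recognize the complementary summand, we use the following acyclic version of Proposition~\ref{prop:thin}.

\begin{lem}\label{lem:squares}
Let $B$ be a complex with a basis in the single $\delta$-grading $h$. Suppose that $B$ becomes acyclic on setting $(U,V)=(1,0)$, and also on setting $(U,V)=(0,1)$. Then $B$ is a direct sum of squares $Q_{s,h}$.
\end{lem}

\begin{proof}
Let $M$ be the $\F$-span of the basis, graded by $A$. For degree reasons, $\partial=U\partial_1+V\partial_2$ with maps $\partial_1,\partial_2\colon M\to M$ of degrees $1$ and $-1$. Since $\partial^2=0$, the space $M$ is a graded module over $E=\F[\partial_1,\partial_2]/(\partial_1^2,\partial_2^2)$. By hypothesis, $\ker\partial_i=\im\partial_i$ for $i=1,2$.

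If $\xi\in M$ is homogeneous and $\partial_1\partial_2\xi\neq0$, then $E\xi$ is free. As $E$ is self-injective, $E\xi$ is a graded direct summand, and it corresponds to a square. After splitting off such summands, we may assume that $\partial_1\partial_2=0$, and we must show that $M=0$. We now have
\[
\im\partial_2\subset\ker\partial_1=\im\partial_1\subset\ker\partial_2=\im\partial_2,
\]
so these subspaces all equal one subspace $Z$. If $Z\neq0$, take a nonzero homogeneous element $\partial_1\eta\in Z$ of least degree. Then $\partial_2\eta\in Z$ has smaller degree and must vanish. So $\eta\in Z$ and $\partial_1\eta=0$, a contradiction. Hence $Z=0$, which gives $\partial_1=0$ and $M=\ker\partial_1=0$.
\end{proof}

Finally, the Euler characteristics of the model complexes record the effect of full twists.

\begin{lem}\label{lem:euler}
Let $\gamma\in B_3$ have writhe $2n+2$ and close to a knot. Then for all $m\geq0$,
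\[
P_{\widehat{\Delta^{2m}\gamma}}-\chi(L_{m,n})=P_{\widehat\gamma}-P_{T_{2,2|n|+1}} .
\]
\end{lem}

\begin{proof}
From Definition~\ref{def:L}, we read off $\chi(L_{0,n})=P_{T_{2,2|n|+1}}$ and
\[
\chi(L_{m,n})-\chi(L_{0,n})=\sum_{i=1}^m\big(t^{n+3i}-t^{n+3i-1}+t^{-n-3i}-t^{-n-3i+1}\big).
\]
After multiplication by $t+1+t^{-1}$, the sum telescopes to $t^{3m+n+1}+t^{-3m-n-1}-t^{n+1}-t^{-n-1}$. The last term of \eqref{eq:burau} does not change when $\gamma$ is multiplied by $\Delta^2$. So $(t+1+t^{-1})\big(P_{\widehat{\Delta^{2m}\gamma}}-P_{\widehat\gamma}\big)$ is the same Laurent polynomial.
\end{proof}

\section{The knot Floer complex of $3$-braid knots}\label{sec:main}

\subsection{Methodology}

We bound local equivalence classes in two ways. The first is by cobordisms. Sato \cite{Sat19} proved that $-g_4(K)[T_{2,3}]\leq[K]\leq g_4(K)[T_{2,3}]$ for every knot $K$, where $g_4$ is the smooth $4$-genus. Consequently, if $K$ and $J$ cobound a connected oriented surface of genus $g$ in $S^3\times[0,1]$, then
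\begin{equation}\label{eq:sato}
[K]\geq[J]-g\,[T_{2,3}].
\end{equation}

The second way is Theorem~\ref{thm:twist}. Its proof uses Zemke's link cobordism maps \cite{Zem19a}, and we recall what we need. A link cobordism $(W,\Sigma)$ is \emph{decorated} by a properly embedded $1$-manifold that divides $\Sigma$ into regions of type $w$ and of type $z$. Each region is assigned a variable. For each $\mathrm{Spin}^c$ structure $\mathfrak s$ on $W$, there is a map $F_{W,\Sigma,\mathfrak s}$ between the link Floer complexes of the ends, which is linear over the polynomial ring in these variables. The maps satisfy a composition law, and by construction they are compatible with identifying variables. All our ends are links in $S^3$ with two basepoints on each component. We use the following three facts.

\begin{enumerate}
\item[(i)] The map $F_{W,\Sigma,\mathfrak s}$ is homogeneous. Up to constants independent of $\mathfrak s$, it shifts $\gr_w$ by $c_1(\mathfrak s)^2/4$, and it shifts the Alexander grading $A_j$ belonging to a component $\Sigma_j$ of $\Sigma$ by $\langle c_1(\mathfrak s),[\Sigma_j]\rangle/2$. See \cite[Theorem 1.4]{Zem19b} and its multigraded version in Section 2 of that article.
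\item[(ii)] Suppose that $b_1(W)=b_2^+(W)=0$ and that $\Sigma$ is an annulus between two knots, divided by two arcs running from one knot to the other. Then $F_{W,\Sigma,\mathfrak s}$ is a quasi-isomorphism over $R^\infty$, of bidegree
\[
\left(\frac{c_1(\mathfrak s)^2-2\chi(W)-3\sigma(W)}4,\ \frac{c_1(\mathfrak s-\mathrm{PD}[\Sigma])^2-2\chi(W)-3\sigma(W)}4\right).
\]
This is the genus zero case of \cite[Theorem 1.7]{Zem19b}.
\item[(iii)] Let $H$ be the homology of the link Floer complex of the positive torus link $T_{N,N}$ over $\F[U_1,V_1,\dots,U_N,V_N]$. Then $H$ has dimension at most one in each fixed multidegree $(\gr_w,A_1,\dots,A_N)$. Indeed, $T_{N,N}$ is algebraic and hence an L-space link \cite{GN16}. So the part of $H$ in a fixed Alexander multigrading is a single tower, that is, a free module of rank one over a polynomial ring in one variable of $\gr_w$-degree $-2$; see \cite{Liu17}.
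\end{enumerate}

Here $U_j$ lowers $\gr_w$ by $2$ and $A_j$ by $1$, while $V_j$ preserves $\gr_w$ and raises $A_j$ by $1$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $J=K'\#-K$. We have to construct a local map $\CFK(T_{N,N+1})\to\CFK(J)$. To do so, we build an annulus from the unknot $O$ to $J$ that passes through $T_{N,N}$.

Starting from $O$, perform $N-1$ births to obtain the closure of the trivial $N$-braid. Then attach a $(-1)$-framed $2$-handle along the braid axis. This gives a link cobordism $(W,\Sigma)$ from $(S^3,O)$ to $(S^3,T_{N,N})$, in which $\Sigma$ consists of an annulus $\Sigma_1$ and disks $\Sigma_2,\dots,\Sigma_N$. We have $b_1(W)=0$, $\chi(W)=1$ and $\sigma(W)=-1$. All the $\Sigma_j$, capped off in the boundary, represent the same generator $E$ of $H_2(W)$, and $E\cdot E=-1$.

Next, $N$ oriented saddle moves close up the full twist in $J$ and split it off. They turn $J$ into the split union of $T_{N,N}$ and $K\#-K$. Capping off $K\#-K$ with a slice disk gives a connected cobordism $G\subset S^3\times[0,1]$ from $T_{N,N}$ to $J$. It has Euler characteristic $1-N$ and $N+1$ boundary components, so it is planar. Hence $\Sigma\cup G$ is an annulus.

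Divide this annulus by two disjoint arcs from $O$ to $J$, each of which crosses $\Sigma_1$ in one spanning arc. We choose them so that the first meets each of $\Sigma_2,\dots,\Sigma_N$ in exactly one arc and the second misses these disks. This decorates both $\Sigma$ and $G$, with two basepoints on each component of $T_{N,N}$. Give the two regions of $\Sigma_j$ the variables $U_j$ and $V_j$.

For $0\leq i\leq N-1$, let $\mathfrak s_i$ be the $\mathrm{Spin}^c$ structure with $\langle c_1(\mathfrak s_i),E\rangle=-(2i+1)$. Put
\[
\zeta_i=F_{W,\Sigma,\mathfrak s_i}(1)\in H,\qquad \xi_i=\Phi(\zeta_i)\in H_*(\CFK(J)),
\]
where $\Phi$ first sets $U_j=U$ and $V_j=V$ for all $j$ and then applies the map of $G$. By the composition law, $\xi_i$ is the image of $1$ under the map of the annulus $\Sigma\cup G$. We have $[\Sigma]=NE$, so $c_1(\mathfrak s_i-\mathrm{PD}[\Sigma])$ takes the value $2(N-i)-1$ on $E$. By (ii), the class $\xi_i$ is not $R$-torsion, and its bidegree is
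\[
\big(-i(i+1),\ -(N-i)(N-i-1)\big).
\]
This is the bidegree of the $i$th even generator of the staircase of $T_{N,N+1}$.

Let $1\leq i\leq N-1$. By (i), passing from $\zeta_{i-1}$ to $\zeta_i$ lowers $\gr_w$ by $2i$ and lowers every $A_j$ by $1$. Therefore
\[
U_1\cdots U_i\,\zeta_{i-1}\qquad\text{and}\qquad V_{i+1}\cdots V_N\,\zeta_i
\]
have the same multidegree. Both are nonzero, because their images $U^i\xi_{i-1}$ and $V^{N-i}\xi_i$ under $\Phi$ are nonzero. By (iii), they are equal. (These are among the relations in the presentation of $H$ used in \cite{AGL23}.) Applying $\Phi$, we get
\[
U^i\xi_{i-1}=V^{N-i}\xi_i\quad\text{in }H_*(\CFK(J)).
\]

Now send the even generators of the staircase of $T_{N,N+1}$ to homogeneous cycles representing the $\xi_i$. Send the odd generators to homogeneous chains that realize these relations. The result is a bigrading-preserving chain map. It is local, because the homogeneous non-torsion class $\xi_0$ generates $H_*(\CFK(J)\otimes R^\infty)$.
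\end{proof}

\subsection{The knot Floer complex of positive twisted torus knots}

For $m,n\geq0$, let $J_{m,n}$ be the closure of
\[
\Delta^{2m}ab^{2n+1}=(ab)^{3m+1}b^{2n}.
\]
It is the torus knot $T_{3,3m+1}$ with $n$ additional positive full twists on two strands. We have $J_{0,n}=T_{2,2n+1}$ and, since $ab^3\sim(ab)^2$, also $J_{m,1}=T_{3,3m+2}$.

\begin{lem}\label{lem:twisted}
We have $\CFK(J_{m,n})\simeq L_{m,n}$. For $\ell\geq1$ and odd $q\geq1$, the closure of $\Delta^{2\ell}a^{-1}b^q$ is $J_{\ell-1,(q+3)/2}$.
\end{lem}

\begin{proof}
The knot $J_{m,n}$ is an L-space knot by \cite[Corollary 3.3]{Vaf15}. Lemma~\ref{lem:euler} for $\gamma=ab^{2n+1}$ shows that its Alexander polynomial is the Euler characteristic of the staircase $L_{m,n}$. This proves the first statement. The second follows from $\Delta^2a^{-1}=babab=b^2ab^2$, which gives $\Delta^2a^{-1}b^q\sim ab^{q+4}$.
\end{proof}

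\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection, $K$, $K_1$, $m$ and $n$ are as in Theorem~\ref{thm:main}. By \eqref{eq:erle}, we have $-\sigma(K)/2=2m+n$. We deduce the theorem from two lemmas, whose proofs follow afterwards.

\begin{lem}\label{lem:width}
The group $\HFK(K)_{\delta=2m+n+h}$ vanishes unless $0\leq h\leq m$. For $1\leq h\leq m$, its dimension is at most $4$.
\end{lem}

\begin{lem}\label{lem:class}
We have $[K]=m[T_{3,4}]+n[T_{2,3}]$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:class} and Propositions~\ref{prop:classL} and~\ref{prop:split}, the reduced complex $\CFK(K)$ is isomorphic to $L_{m,n}\oplus B$ for some $B$. For each $1\leq h\leq m$, the summand $L_{m,n}$ has four generators in $\delta$-grading $2m+n+h$. By Lemma~\ref{lem:width}, all generators of $B$ therefore lie in $\delta$-grading $2m+n$.

Set $(U,V)=(1,0)$ or $(U,V)=(0,1)$. Then $\CFK(K)$ has one-dimensional homology, and $L_{m,n}$ has nonzero homology because its rank is odd. So $B$ becomes acyclic. By Lemma~\ref{lem:squares}, the complex $B$ is a sum of squares $Q_{s,2m+n}$, say with multiplicities $\beta_s$. Taking Euler characteristics, we obtain
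\[
P_K-\chi(L_{m,n})=(2-t-t^{-1})\sum_s(-1)^{n+s}\beta_st^s .
\]
The braid $\Delta^2\alpha$ has writhe $6+e=2n+2$. By Lemma~\ref{lem:euler}, the left-hand side equals $P_{K_1}-P_{T_{2,2|n|+1}}$. This is \eqref{eq:beta}, which does not involve $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Fix $\ell=m+1$. For a mixed word $\alpha$, let $\Lambda(\alpha)$ be the closure of $\Delta^{2\ell}\alpha$, which we now allow to be a link. We prove by induction on the length of $\alpha$ that for all $h\neq0$,
\begin{equation}\label{eq:induction}
r_h(\Lambda(\alpha))\leq\begin{cases}4&\text{if }1\leq h\leq m,\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $-\sigma(K)/2=2m+n$, this implies the lemma.

If $\alpha$ has length two, then $\alpha\sim a^{-1}b$. By Lemma~\ref{lem:twisted}, the knot $\Lambda(\alpha)$ has the complex $L_{m,2}$, and $-\sigma(\Lambda(\alpha))/2=2m+2$ by \eqref{eq:erle}. So \eqref{eq:induction} holds.

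If $\alpha$ is longer, then one of the letters occurs at least twice. After a cyclic permutation, we have $\alpha=u\alpha'$ with $u\in\{a^{-1},b\}$ and $\alpha'$ mixed. The oriented resolution of $\Lambda(\alpha)$ at the crossing $u$ is $\Lambda(\alpha')$. In the other resolution $\Lambda'$, a cap joins two adjacent strands at the end of the braid $\Delta^{2\ell}$. This cap can be pulled through the full twists, which removes them. Hence $\Lambda'$, as an unoriented link, is also the corresponding resolution of the alternating diagram $\widehat\alpha$. In particular, it is alternating.

The determinant of an alternating diagram counts the spanning trees of its Tait graph, so $\det\widehat\alpha=\det\widehat{\alpha'}+\det\Lambda'$. Applying \eqref{eq:det} with exponents $0$ and $\ell$, we find
\[
\det\Lambda'=\tr\rho(\alpha)-\tr\rho(\alpha')=\det\Lambda(\alpha)-\det\Lambda(\alpha').
\]
The middle term is an off-diagonal entry of $\rho(\alpha')$, so it is positive. Thus $\Lambda'$ is non-split. Also $\det\Lambda(\alpha')>0$ by \eqref{eq:det}. Both parts of Proposition~\ref{prop:skein} now apply, and for $h\neq0$ they give
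\[
r_h(\Lambda(\alpha))\leq r_h(\Lambda(\alpha'))+r_h(\Lambda')=r_h(\Lambda(\alpha')).
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
We begin with the upper bound. By Lemma~\ref{lem:width} for $\ell=1$, the group $\HFK(K_1)$ is supported in $\delta$-grading $n$. So $[K_1]=n[T_{2,3}]$ by Proposition~\ref{prop:thin}. The knot $K$ is obtained from $K_1$ by $m$ positive full twists on three coherently oriented strands. Applying Theorem~\ref{thm:twist} $m$ times, we get
\[
[K]\leq m[T_{3,4}]+n[T_{2,3}].
\]

For the lower bound, delete from $\alpha$ every letter $a^{-1}$ except the first. If $\sum_iq_i$ is even, also append one letter $b$. The result is $a^{-1}b^q$ for some odd $q\geq1$. By Lemma~\ref{lem:twisted}, the closure of $\Delta^{2\ell}a^{-1}b^q$ is $J_{m,n'}$ with $n'=(q+3)/2$. Each of these changes is an oriented saddle move that raises the writhe by one, so there are $q-1-e=2(n'-n)$ of them. They form a connected cobordism of genus $n'-n$ between $K$ and $J_{m,n'}$. By \eqref{eq:sato}, Lemma~\ref{lem:twisted} and Proposition~\ref{prop:classL},
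\[
[K]\geq[J_{m,n'}]-(n'-n)[T_{2,3}]=m[T_{3,4}]+n[T_{2,3}].\qedhere
\]
\end{proof}

\subsection{Further discussion of Theorem~\ref{thm:main}}

\begin{ex}
For $\alpha=a^{-3}b$, we have $n=1$ and $P_{K_1}=2t-3+2t^{-1}$. So $\beta_0=1$, and all other $\beta_s$ vanish. The closure of $\Delta^{2\ell}a^{-3}b$ therefore has the complex $L_{\ell-1,1}\oplus Q_{0,2\ell-1}$ for every $\ell\geq1$. For $\ell=2$, this is the knot $10_{139}$, whose knot Floer homology has dimension $11$.
\end{ex}

\begin{ex}
For the closure of $\Delta^4a^{-7}b$, we have $m=1$ and $n=-1$. The summand $L_{1,-1}$ has seven generators, and its nonzero differentials are
\begin{align*}
\partial c_0&=Ud_1, & \partial y_1&=Ux_1+V^2c_0+UVc_1,\\
\partial c_1&=Vd_1, & \partial y_1'&=Vx_1'+U^2c_1+UVc_0 .
\end{align*}
The function $\Upsilon$ equals $-2t$ on $[0,\frac23]$ and $t-2$ on $[\frac23,1]$.
\end{ex}

\begin{rem}
Lemma~\ref{lem:class} shows that Theorem~\ref{thm:twist} is an equality for the passage from $\Delta^{2\ell}\alpha$ to $\Delta^{2\ell+2}\alpha$ when $\ell\geq1$. It is not an equality for $\ell=0$, where the class increases by $2[T_{2,3}]$.
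\end{rem}

\section{On concordance invariants and knot Floer homology of $3$-braid knots}\label{sec:applications}

Let $K$ be a knot given by \eqref{eq:normal}, and let $\varepsilon=\sgn(\ell)$. Then
\begin{equation}\label{eq:allclasses}
[K]=(\ell-\varepsilon)\,[T_{3,4}]+\left(\tfrac e2+2\varepsilon\right)[T_{2,3}].
\end{equation}
For $\ell\geq1$, this is Lemma~\ref{lem:class}. For $\ell=0$, it follows from \eqref{eq:erle} and Propositions~\ref{prop:skein}(1) and~\ref{prop:thin}. For $\ell\leq-1$, we apply Lemma~\ref{lem:class} to $-K$, which is the closure of
\[
(\Delta^{2\ell}\alpha)^{-1}\sim\Delta^{-2\ell}a^{-q_r}b^{p_r}\cdots a^{-q_1}b^{p_1}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:upsilon}]
Apply $\Upsilon$ to \eqref{eq:allclasses} and use \eqref{eq:torusups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Every $3$-braid knot has a class of the form $m[T_{3,4}]+n[T_{2,3}]$ with $m,n\in\Z$. This follows from \eqref{eq:allclasses} and, for torus knots, from Lemma~\ref{lem:twisted} and Proposition~\ref{prop:classL}. By \eqref{eq:torusups}, such a class has $\tau=3m+n$ and $\upsilon=-2m-n$. Equivalently,
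\begin{equation}\label{eq:mn}
m=\tau+\upsilon,\qquad n=-2\tau-3\upsilon .
\end{equation}
This proves the formula and shows that $[T_{3,4}]$ and $[T_{2,3}]$ are linearly independent. The closures of the braids $\Delta^{2\ell}a^{-p}b^q$, with $\ell\geq1$ and with $p,q\geq1$ odd, are knots and realize all pairs $(m,n)$ with $m\geq0$. Their reversed mirror images realize the remaining pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hfk}]
By Theorem~\ref{thm:main}, Proposition~\ref{prop:thin} and Lemma~\ref{lem:twisted}, the complex of $K$ or of $-K$ is the sum of some $L_{m,n}$ and of squares $Q_{s,2m+n}$. If $m=0$, then the dual of such a complex has the same form. In view of \eqref{eq:mn}, the complex of $K$ itself has this form whenever $\tau(K)+\upsilon(K)\geq0$, and otherwise that of $-K$ does. The numbers $m$ and $n$ are then given by \eqref{eq:mn}, and the multiplicities of the squares are given by the Euler characteristic $P_K$. The thickness is $m=|\tau(K)+\upsilon(K)|$. For a knot given by \eqref{eq:normal}, this equals $|\ell-\varepsilon|$ by \eqref{eq:allclasses}.

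For the dimension, we may assume that $\ell\geq1$, since $\dim\HFK(K)=\det K$ for alternating $K$. Compare Theorem~\ref{thm:main} for $K$ and for $K_1$. The group $\HFK(K)$ consists of a copy of $\HFK(K_1)$ with $\delta$ raised by $2m$, together with the $4m$ generators $x_i,y_i,x_i',y_i'$. As $\HFK(K_1)$ lies in one $\delta$-grading, we get
\[
\dim\HFK(K)=\det K_1+4(\ell-1).
\]
By \eqref{eq:det}, the number $\det K_1$ equals $\det K$ for odd $\ell$ and $\det K+4$ for even $\ell$. The formula follows.
\end{proof}

\begin{rem}
Tru\"ol \cite{Tru23} showed that the alternation number and the dealternating number of a knot given by \eqref{eq:normal} with $\ell\neq0$ lie in $\{|\ell|-1,|\ell|\}$. We do not decide between the two values. By Corollary~\ref{cor:hfk}, the thickness of $\HFK$ always equals the smaller one, so it cannot close this gap. We also leave open the versions of Theorem~\ref{thm:main} for integer coefficients and for closures with more than one component.
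\end{rem}

\end{document}
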